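\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\intRHom}{\mathrm{R}\mathcal{H}\mathrm{om}}
\newcommand{\intEnd}{\mathcal{E}\mathrm{nd}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Dbcoh}{D^b_{\!\mathrm{coh}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}{\mathrm{an}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
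\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\title[The support of admissible subcategories: a short proof]{A short proof of Pirozhkov's theorem on the support of admissible subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an admissible subcategory of the derived category of a smooth proper variety $X$ in characteristic zero, with support $Z \neq X$. Pirozhkov proved that no fiber of a morphism from $Z$ to an abelian variety has an isolated point, together with a companion statement about irreducible components of $Z$. We give a short proof of both statements that needs no Picard schemes, no infinitesimal thickenings, and no rigidity theorem for admissible subcategories. Over $\CC$ it amounts to mapping the constant sheaf $\ZZ$ to the endomorphism complex of a projected skyscraper sheaf and computing the effect on $H^1$ twice: at a point and on a curve.
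\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

A component of a semi-orthogonal decomposition of $\Dbcoh(X)$ is often supported on a proper closed subset of $X$. The basic example is a blow-up, where the new components live on the exceptional divisor~\cite{orlov}. One would like to know which closed subsets can occur in this way. Pirozhkov showed that a curve which is an irreducible component of such a subset has geometric genus zero~\cite{pirozhkov-curves}, and then found a restriction valid in every dimension. The purpose of this note is to give a simpler proof of the latter result.

\begin{theorem}[{\cite[Thm.~1.1]{pirozhkov-support}; see Theorem~\ref{thm:main}}]
  \label{thm:intro}
  Suppose that $\kk$ is an algebraically closed field of characteristic zero, $X$ is a smooth proper $\kk$-variety, and $Z \subsetneq X$ is the support of an admissible subcategory $\cA \subset \Dbcoh(X)$. Let $G$ be an abelian variety.
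  \begin{enumerate}
    \item All connected components of all fibers of any morphism $Z \to G$ have positive dimension.
    \item If an irreducible component $Z'$ of $Z$ meets the remaining components in finitely many points, then no morphism $Z' \to G$ is generically finite onto its image.
  \end{enumerate}
\end{theorem}

The proof in~\cite{pirozhkov-support}, the only earlier one we know of, studies the projection $A_p \in \cA$ of a skyscraper sheaf $\OO_p$. It writes $A_p$ as the pushforward of a complex on a thickening $\widetilde{Z}$ of $Z$ and then uses two substantial results. The first is that the cohomology sheaves of this complex are $\Pic^0(\widetilde{Z})$-invariant. This is an extension, developed in \cite[Sec.~4--6]{pirozhkov-curves}, of the rigidity theorem of Kawatani and Okawa~\cite{kawatani-okawa}. The second is that $\Pic^0(\widetilde{Z}) \to \Pic^0(Z)$ is an isogeny on maximal abelian variety quotients. This depends on the Picard schemes of non-reduced schemes and on the structure theory of commutative algebraic groups.

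Both results can be avoided by working with topological cohomology classes instead of line bundles. Such classes do not see nilpotents, so there is nothing to lift. They act by morphisms rather than by functors, so there is no invariance of $\cA$ to prove. All that is needed is the following observation about a single object.

\begin{proposition}[{see Proposition~\ref{prop:vanishing}}]
  \label{prop:intro}
  Let $X$ be a smooth proper complex variety, and let $A \in \Dbcoh(X)$ have support $W$. Suppose that for some point $p \in W$ there is a morphism $\OO_p \to A$ inducing an injection $\Ext^1(A, A) \to \Ext^1(\OO_p, A)$. Then every class in $H^1(W, \ZZ)$ vanishes on the normalization of every irreducible curve in $W$.
\end{proposition}

For $A = A_p$ the injectivity holds by adjunction. The support of $A_p$ contains a curve through $p$, and the proposition forces any morphism from $Z$ to an abelian variety to contract that curve.

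Several ingredients are borrowed. Projections of skyscraper sheaves were already used in~\cite{kawatani-okawa}, and the plan of testing $A_p$ on a curve through $p$ is Pirozhkov's. So is the elementary Lemma~\ref{lem:projection}, which we prove in full. Our trace and our Mayer--Vietoris sequence are the additive counterparts of the determinant and of the gluing of line bundles in~\cite[Sec.~3]{pirozhkov-support}. Splitting $H^1(\OO)$ off $\Ext^1(V,V)$ by the trace is a classical device; see, e.g.,~\cite{mukai}. What is new is the use of the constant sheaf and of the injectivity above in place of the two results on Picard schemes.

\textbf{Outline}. Section~\ref{sec:classes} concerns individual complexes and ends with the proof of Proposition~\ref{prop:intro}. Section~\ref{sec:main} derives from it one statement that contains both parts of Theorem~\ref{thm:intro}.

\section{Cohomology classes on the support of a complex}
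\label{sec:classes}

Throughout, $X$ is a smooth proper (irreducible) variety over an algebraically closed field $\kk$ of characteristic zero. Closed subsets carry the reduced structure, pullbacks and tensor products of complexes are derived, and $H^i$ of a complex denotes hypercohomology. Objects of $\Dbcoh(X)$ are perfect complexes. By Nakayama's lemma, a closed point $x$ lies in $\supp(E)$ exactly when the derived fiber $E|_x$ is nonzero. We begin with two consequences of this criterion.

\begin{lemma}
  \label{lem:supports}
  For $E, F \in \Dbcoh(X)$ the support of $\intRHom(E, F)$ is $\supp(E) \cap \supp(F)$. If this set has an isolated point, then $\Ext^*(E, F) \neq 0$.
\end{lemma}

\begin{proof}
  The fiber of $\intRHom(E, F)$ at $x$ is $(E|_x)^\vee \otimes_\kk F|_x$, which gives the first claim. An isolated point of the support splits off a nonzero direct summand of $\intRHom(E,F)$ supported at that point, and such a complex has nonzero hypercohomology.
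\end{proof}

\begin{lemma}
  \label{lem:trace}
  Let $A \in \Dbcoh(X)$, and let $c\colon C \to X$ be a nonconstant morphism from a smooth connected projective curve with $c(C) \subset \supp(A)$. Then there is a morphism
  \[ \tau\colon \intRHom(A, A) \to c_*\OO_C \]
  in $\Dbcoh(X)$ which on $H^0$ sends $\id_A$ to $1$.
\end{lemma}

\begin{proof}
  All derived fibers of $c^*A$ are nonzero, so its support is $C$. On a smooth curve every bounded complex of coherent sheaves is the direct sum of its shifted cohomology sheaves~\cite[Cor.~3.15]{huybrechts}, and every coherent sheaf is the direct sum of a torsion sheaf and a vector bundle. Hence $c^*A$ has a direct summand $V[m]$, where $V$ is a vector bundle of rank $r > 0$. The inclusion of this summand and the projection onto it define the middle map in
  \[
    c^*\intRHom(A, A) \cong \intRHom(c^*A, c^*A) \longrightarrow \intEnd(V) \xrightarrow{\ \frac{1}{r}\tr\ } \OO_C .
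  \]
  The composition sends the identity to $1$. Let $\tau$ be its adjoint; there are no higher direct images because $c$ is finite.
\end{proof}

For the rest of this section $\kk = \CC$. Cohomology with coefficients in $\ZZ$ means sheaf cohomology in the classical topology. We use the following form of GAGA \cite[Exp.~XII, Thm.~4.2]{sga1}: for a proper morphism $f$ of complex schemes of finite type and a coherent sheaf $F$, the natural maps $(R^if_*F)^\an \to R^if^\an_*F^\an$ are isomorphisms. In particular, by the hypercohomology spectral sequence, $H^i(X, E) = H^i(X^\an, E^\an)$ for every $E \in \Dbcoh(X)$.

\begin{proposition}
  \label{prop:vanishing}
  Let $\kk = \CC$. Let $A \in \Dbcoh(X)$ have support $W$, let $p \in W$ be a closed point, and let $\eta\colon \OO_p \to A$ be a morphism such that
  \begin{equation}
    \label{eq:injective}
    \eta^*\colon \Ext^1(A, A) \to \Ext^1(\OO_p, A) \quad \text{is injective.}
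  \end{equation}
  Then for every nonconstant morphism $c\colon C \to W$ from a smooth connected projective curve the map $c^*\colon H^1(W, \ZZ) \to H^1(C, \ZZ)$ is zero.
\end{proposition}

\begin{proof}
  Put $\cR := \intRHom(A, A)^\an$ and $\cS := \intRHom(\OO_p, A)^\an$. Composition with $\eta$ and Lemma~\ref{lem:trace} give morphisms
  \[ \cS \xleftarrow{\ \rho\ } \cR \xrightarrow{\ \tau\ } c_*\OO_C^\an . \]
  By GAGA and~\eqref{eq:injective}, the map $H^1(\rho)$ is injective. Now forget the $\OO$-module structures and restrict these three complexes of sheaves of abelian groups to the topological subspace $W$. They are acyclic outside $W$, so their hypercohomology does not change. The element $\id_A \in H^0(W, \cR)$ is the same thing as a morphism
  \[ u\colon \ZZ_W \to \cR \]
  in the derived category of sheaves of abelian groups on $W$.

  Let $i\colon \{p\} \to W$ be the inclusion. The complex $\cS$ is acyclic outside $p$, so $\cS \cong i_*i^{-1}\cS$. By adjunction $\rho \circ u$ factors through the skyscraper sheaf $i_*\ZZ$, which has no $H^1$. Thus $H^1(\rho) \circ H^1(u) = 0$, and therefore $H^1(u) = 0$.

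  It follows that $H^1(\tau \circ u) = 0$. But $\tau \circ u\colon \ZZ_W \to c_*\OO_C^\an$ is the morphism of sheaves sending $1$ to $1$, so $H^1(\tau \circ u)$ is the composition
  \[ H^1(W, \ZZ) \xrightarrow{\ c^*\ } H^1(C, \ZZ) \longrightarrow H^1(C, \OO_C^\an). \]
  The second arrow is injective by the exponential sequence of $C$, since on global sections the exponential $\CC \to \CC^*$ is surjective. Hence $c^* = 0$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

Let $\cA \subset \Dbcoh(X)$ be an admissible subcategory. Every $F \in \Dbcoh(X)$ then fits into a \emph{projection triangle} $B \to F \to A \to B[1]$, in which $A \in \cA$ and $\Ext^*(B, A') = 0$ for all $A' \in \cA$. The \emph{support} $Z$ of $\cA$ is the union of the supports of its objects. It is closed, being the support of the projection to $\cA$ of a classical generator of $\Dbcoh(X)$; such a generator exists by~\cite[Thm.~3.1.1]{bondal-vdbergh}. From now on we assume that $Z \neq X$.

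\begin{lemma}[{cf.~\cite[Lem.~3.8, 3.10]{pirozhkov-curves}}]
  \label{lem:projection}
  Let $p \in Z$ be a closed point, and let
  \[ B_p \to \OO_p \xrightarrow{\ \eta\ } A_p \to B_p[1] \]
  be the projection triangle of $\OO_p$. Then $\eta$ satisfies~\eqref{eq:injective}, and $\supp(A_p)$ contains an irreducible proper curve through $p$.
\end{lemma}

\begin{proof}
  For every $A' \in \cA$ the vanishing of $\Ext^*(B_p, A')$ shows that
  \[ \eta^*\colon \Ext^*(A_p, A') \to \Ext^*(\OO_p, A') \]
  is bijective. The case $A' = A_p$ gives~\eqref{eq:injective}. If instead we choose $A'$ with $p \in \supp(A')$, the target is nonzero by Lemma~\ref{lem:supports}. So $\eta \neq 0$, which implies $p \in \supp(A_p)$.

  Next take the projection triangle $B \to \OO_X \to A \to B[1]$ of the structure sheaf. Its first arrow is an isomorphism over the dense open set $X \setminus Z$, so $\supp(B) = X$. Since $\Ext^*(B, A_p) = 0$, Lemma~\ref{lem:supports} shows that $\supp(A_p)$ has no isolated points. Thus $p$ lies on a positive-dimensional irreducible component of $\supp(A_p)$, and hence on a closed irreducible curve in it.
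\end{proof}

\begin{theorem}
  \label{thm:main}
  Write $Z = Z' \cup Z''$ as a union of two closed subsets, where $Z''$ may be empty. Let $g\colon Z' \to G$ be a morphism to an abelian variety such that the set $g(Z' \cap Z'')$ is finite. Then every closed point $p \in Z' \setminus Z''$ lies on an irreducible curve in $Z'$ which $g$ contracts to a point.
\end{theorem}

\begin{proof}
  Let $\eta\colon \OO_p \to A_p$ be as in Lemma~\ref{lem:projection}, put $W := \supp(A_p) \subset Z$, and let $c\colon C \to W$ be the normalization of an irreducible proper curve through $p$. This curve is not contained in $Z''$, so it lies in $Z'$. We show that $g \circ c$ is constant.

  Suppose first that $\kk = \CC$, and let $\beta \in H^1(G, \ZZ)$. The class $g^*\beta$ vanishes on $Z' \cap Z''$, because there $g$ factors through a finite set. By the Mayer--Vietoris sequence
  \[ H^1(Z, \ZZ) \to H^1(Z', \ZZ) \oplus H^1(Z'', \ZZ) \to H^1(Z' \cap Z'', \ZZ) \]
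  the pair $(g^*\beta, 0)$ comes from a class $\alpha \in H^1(Z, \ZZ)$. Proposition~\ref{prop:vanishing} now gives
  \[ (g \circ c)^*\beta = c^*(\alpha|_W) = 0. \]
  This holds for all $\beta \in H^1(G, \ZZ) = \Hom(\pi_1(G), \ZZ)$, and $\pi_1(G)$ is a lattice, so the homomorphism $\pi_1(C) \to \pi_1(G)$ is trivial. Hence $g \circ c$ lifts to a holomorphic map from $C$ to the universal cover $\CC^{\dim G}$. As $C$ is compact and connected, this map is constant.

  For general $\kk$ we use the Lefschetz principle. The previous paragraph does not involve the category $\cA$. It applies to any data $(X, Z', Z'', G, g, p, A_p, \eta, C, c)$ as above for which $c$ is nonconstant, $g(Z' \cap Z'')$ is finite, $\eta$ satisfies~\eqref{eq:injective}, and
  \[ p \in c(C) \subset Z' \cap \supp(A_p), \qquad \supp(A_p) \subset Z' \cup Z''. \]
  Represent $\eta$ by a roof of bounded complexes of coherent sheaves. The data then consist of finitely many schemes of finite type, coherent sheaves, and morphisms. They are therefore defined over an algebraically closed subfield $\kk_0 \subset \kk$ of finite transcendence degree over $\QQ$ \cite[\S 8]{ega}, and $\kk_0$ embeds into $\CC$. Each of the listed conditions, as well as the constancy of $g \circ c$, holds after an extension of algebraically closed fields if and only if it holds before; for~\eqref{eq:injective} this is flat base change for $\Ext$. So $g \circ c$ is constant over $\CC$, hence over $\kk_0$, hence over $\kk$.
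\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
  For (1) take $Z' = Z$ and $Z'' = \varnothing$. For (2) let $Z''$ be the union of the irreducible components other than $Z'$. In both cases $Z' \cap Z''$ is finite, so Theorem~\ref{thm:main} applies to every morphism $g\colon Z' \to G$. The points of $Z' \setminus Z''$ that are isolated in their fiber form an open set, as the quasi-finite locus of $g$ is open. By Theorem~\ref{thm:main} this set has no closed points, so it is empty. In case (1) this is the assertion. In case (2) it shows that the generic point of $Z'$ is not isolated in its fiber, so $g$ is not generically finite onto its image.
\end{proof}

We close with a standard example showing that the curves in Theorem~\ref{thm:main} cannot be replaced by subvarieties of larger dimension.

\begin{example}
  Let $G$ be any abelian variety, and let $X$ be the blow-up of $G \times \PP^2$ along $G \times \{x\}$ for a point $x \in \PP^2$. The blow-up formula~\cite{orlov} provides an admissible subcategory of $\Dbcoh(X)$, equivalent to $\Dbcoh(G)$, whose support is the exceptional divisor $Z = G \times \PP^1$. All fibers of the projection $Z \to G$ have dimension one.
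\end{example}

\end{document}
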